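\documentclass[10pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\pd}{\partial}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\Px}{\mathbb{P}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\norm}[1]{\left\|#1\right\|}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\title[SDEs with irregular random drift: a short proof]
{A short proof of strong well-posedness for a stochastic
differential equation with irregular random drift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{60H10, 34F05}
\keywords{Stochastic differential equation, random drift, one-sided
gradient bound, pathwise uniqueness, integrating factor,
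monotone approximation}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Holden, Karlsen, and Pang on
strong existence and pathwise uniqueness for
$$
\d X=\bigl(u(\omega,t,X)+b(\omega,t,X)\bigr)\,\d t
+\sigma(\omega,t,X)\,\d W .
$$
Here $b$ and $\sigma$ are Lipschitz in space, while the gradient of $u$
is square integrable and has an upper bound that may blow up like $2/t$
at the initial time. Both assertions come from one identity: after
multiplication by a positive integrating factor, the difference of two
solutions has no martingale part. Uniqueness becomes a statement about
ordinary differential inequalities, and a solution is obtained as the
limit of an increasing sequence. No local times, stochastic Gronwall
inequality, or moment bounds on solutions are needed, and several
hypotheses of the original theorem can be dropped.
\end{abstract}

\maketitle

\section{Introduction}

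\subsection{Main result}
This paper contains a short proof of a well-posedness theorem of Holden,
Karlsen, and Pang \cite[Thm.~1.1]{HKP} for one-dimensional stochastic
differential equations (SDEs) with a random, non-Lipschitz drift and
possibly degenerate noise. Throughout, $T>0$ is finite,
$(\Omega,\mathcal F,\{\mathcal F_t\}_{t\ge0},\Px)$ satisfies the usual
conditions, and $W$ is an $\{\mathcal F_t\}$-Brownian motion.
The equation is
\begin{equation}\label{eq:sde}
	\d X=\bigl(u(t,X)+b(t,X)\bigr)\,\d t+\sigma(t,X)\,\d W,
	\qquad X(0)=x\in\R,
\end{equation}
where $u,b,\sigma$ are progressively measurable functions of
$(\omega,t,y)\in\Omega\times[0,T]\times\R$. We suppress $\omega$, and we
ignore exceptional $\d\Px\otimes\d t$-null sets, on which the
coefficients may be set to zero. As in \cite{HKP}, a \emph{strong
solution} is a continuous adapted process that satisfies \eqref{eq:sde}
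on $[0,T]$, and uniqueness is up to indistinguishability.

The coefficients $b$ and $\sigma$ are the regular ones. We assume that,
for some progressively measurable $\Lambda\ge0$,
\begin{equation}\label{eq:lip}
	\begin{gathered}
	\abs{b(t,y)-b(t,z)},\ \abs{\sigma(t,y)-\sigma(t,z)}
	\le\Lambda(t)\abs{y-z},\\
	\int_0^T\bigl(\Lambda^2(t)+\abs{b(t,0)}+\sigma^2(t,0)\bigr)\,\d t
	<\infty\quad\text{a.s.}
	\end{gathered}
\end{equation}

The irregular drift $u(t,\cdot)$ is locally absolutely continuous, with
derivative $q(t):=\pd_yu(t,\cdot)\in L^2(\R)$. We use the progressively
measurable version of $q$ given by an upper limit of difference
quotients, and assume that
\begin{equation}\label{eq:u}
	\int_0^T\Bigl(\abs{u(t,0)}+\norm{q(t)}_{L^2(\R)}^2\Bigr)\,\d t
	<\infty\quad\text{a.s.}
\end{equation}
Two more conditions are needed for uniqueness only. The first is a
one-sided gradient bound: for a measurable process $K\ge0$,
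\begin{equation}\label{eq:onesided}
	q(t,y)\le K(t),\qquad
	\lim_{\lambda\to\infty}\ \sup_{0<\eps<1\wedge T}
	\Px(G_\eps>\lambda)=0,
\end{equation}
where
$$
G_\eps:=\eps^2\exp\Bigl(\int_\eps^TK(s)\,\d s\Bigr).
$$
The second is continuity at the initial time: $q(0)\in L^2(\R)$
a.s., and
\begin{equation}\label{eq:cont}
	\lim_{t\downarrow0}\Ex\norm{q(t)-q(0)}_{L^2(\R)}^2=0.
\end{equation}

\begin{thm}\label{thm:main}
Under \eqref{eq:lip}--\eqref{eq:cont}, the SDE \eqref{eq:sde} has
exactly one strong solution.
\end{thm}

\begin{rem}\label{rem:compare}
Theorem~\ref{thm:main} contains \cite[Thm.~1.1]{HKP}. There
$b=\frac14\pd_y(\sigma^2)$, and the hypotheses are \eqref{eq:cont}
together with the following.
\begin{itemize}
\item[(a)] The functions $\sigma$ and $\pd_y(\sigma^2)$ are
$\Lambda(t)$-Lipschitz, $\int_0^T\Lambda^2\,\d t$ has all exponential
moments, and $\sigma(\cdot,0)$ and $\pd_y(\sigma^2)(\cdot,0)$ belong to
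$L^p(\Omega\times[0,T])$ for all finite $p$. This implies
\eqref{eq:lip}.

\item[(b)] $u\in L^p(\Omega;L^\infty([0,T];\dot H^1(\R)))$ for finite
$p$, where $\dot H^1(\R)$ consists of the bounded functions with
derivative in $L^2(\R)$. In \cite{HKP} this is understood to control
both $\norm{q(t)}_{L^2(\R)}$ and $\norm{u(t)}_{L^\infty(\R)}$
(see the proof of Lemma~3.2 there). It implies \eqref{eq:u}.

\item[(c)] $q\le K$ and
$\Ex\exp\bigl(p\int_\eps^TK\,\d s\bigr)\le C\eps^{-2p}$ for some $p>1$
and all $\eps\in(0,1)$. This says that $\Ex G_\eps^p\le C$, so
\eqref{eq:onesided} follows by Markov's inequality. Any $p>0$ would do.

\item[(d)] Three conditions on $\pd_y^2(\sigma^2)$, which we do not use.
\end{itemize}
Concerning (b), our condition on $u(t,0)$ is also necessary, given the
other assumptions. Indeed, any solution satisfies
$\abs{u(t,0)}\le\abs{u(t,X)}+\norm{q(t)}_{L^2(\R)}\abs{X}^{1/2}$, and
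the right-hand side is a.s.\ integrable in time.
\end{rem}

The proof rests on one application of It\^o's product rule
(Lemma~\ref{lem:factor}), which removes $b$ and $\sigma$ from the
equation for the difference of two solutions. In
Section~\ref{sec:unique} we use it to estimate that difference one
sample path at a time (Theorem~\ref{thm:unique}). Probability enters
again only in the last step, where a factor tending to zero is
multiplied by $G_\eps$.

In Section~\ref{sec:exist} we approximate $u$ from below by Lipschitz
drifts. The same lemma shows that the corresponding solutions increase,
and their limit solves \eqref{eq:sde} by dominated convergence
(Theorem~\ref{thm:exist}). This part uses neither \eqref{eq:onesided}
nor \eqref{eq:cont}.

\subsection{Background}
Non-degenerate noise restores uniqueness for very rough deterministic
drifts, as Zvonkin \cite{Zvo} and Veretennikov \cite{Ver} discovered.
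The effect can fail for random drifts \cite[Sec.~6.2]{FGP}, and the
positive results in \cite{MT,Zhao} require Malliavin differentiability
of the random coefficients. Krylov's theorem \cite[Thm.~1.2]{Kry} allows
random coefficients and degenerate noise, but its one-sided Lipschitz
constant must be integrable in time. This excludes $K(t)=2/t$.

The only earlier proof of \cite[Thm.~1.1]{HKP} known to us is the
original one. For uniqueness it combines Tanaka's formula, localisation,
a short-time estimate in expectation, and the stochastic Gronwall
inequality of \cite{Sch,XZ}. For existence it truncates $q$, solves the
truncated equations by Krylov's theorem, and proves uniform moment
bounds. It then runs the uniqueness estimates a second time to show that
the approximations are Cauchy in $L^{1/2}(\Omega;C([0,T]))$.

The individual devices used below are known. Playing a bound of size
$o(\eps^2)$ on $[0,\eps]$ against growth of order $\eps^{-2}$ on
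$[\eps,T]$ is the strategy of \cite{HKP}, where it is traced to the
deterministic result of Zhang and Zheng \cite[Prop.~A]{ZZ}. Linearising
a difference of solutions and solving by a stochastic exponential is a
standard way to prove comparison theorems; see \cite[Chap.~V]{Pro} and,
for backward equations, \cite{EPQ}. Strong solutions have been
constructed from comparison and monotone limits by Gy\"ongy and Pardoux
\cite{GP} and, more recently, by Butkovsky and Gallay \cite{BG}. The
approximation by inf-convolution is the one used by Lepeltier and
San Mart\'{\i}n \cite{LS} for backward equations. Our contribution is
the observation that the integrating factor reduces the uniqueness
problem of \cite{HKP} to the deterministic argument, and that it also
gives existence with no stability estimate.

\subsection{Motivation}
The hypotheses come from the stochastic Hunter--Saxton equation
\cite{HKP-HS}, whose characteristics solve \eqref{eq:sde} with
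$b=\frac14\pd_y(\sigma^2)$. For affine $\sigma$ with slope $c$, the
gradient $q$ can be computed along characteristics. As explained in
\cite[Sec.~1.3]{HKP}, this suggests that dissipative solutions should
obey $q\le K$ with
$$
K(t)=C+\frac{2e^{-cW(t)}}{\int_0^te^{-cW(s)}\,\d s},\qquad C\ge0.
$$
This process behaves like $2/t$ near $t=0$. Since $K-C$ is a logarithmic
derivative,
$$
G_\eps=e^{C(T-\eps)}
\Biggl(\frac{\int_0^Te^{-cW(s)}\,\d s}
{\frac1\eps\int_0^\eps e^{-cW(s)}\,\d s}\Biggr)^2
\le T^2\exp\Bigl(CT+4\abs{c}\max_{[0,T]}\abs{W}\Bigr).
$$
Thus \eqref{eq:onesided} can be checked without computing any moments.

\section{Pathwise uniqueness}\label{sec:unique}

We start with the identity on which both halves of the proof depend.

\begin{lem}[Integrating factor]\label{lem:factor}
Suppose that \eqref{eq:lip} holds. Let $g_1,g_2$ be progressively
measurable processes with a.s.\ integrable paths, and let $X_1,X_2$ be
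continuous adapted processes such that
$$
\d X_i=\bigl(g_i(t)+b(t,X_i)\bigr)\,\d t+\sigma(t,X_i)\,\d W,
\qquad X_i(0)=x.
$$
Then there is a continuous process $\cE>0$ such that, almost surely,
\begin{equation}\label{eq:factor}
	\cE(t)\bigl(X_2(t)-X_1(t)\bigr)
	=\int_0^t\cE(s)\bigl(g_2(s)-g_1(s)\bigr)\,\d s,
	\qquad t\in[0,T].
\end{equation}
In particular, $g_1\le g_2$ implies $X_1\le X_2$.
\end{lem}

\begin{proof}
Put $Z=X_2-X_1$ and
$$
\beta=\frac{b(t,X_2)-b(t,X_1)}{Z},\qquad
\gamma=\frac{\sigma(t,X_2)-\sigma(t,X_1)}{Z},
$$
with $\beta=\gamma=0$ where $Z=0$. These processes are progressively
measurable and bounded in absolute value by $\Lambda$, so
\begin{equation}\label{eq:E}
	\cE(t):=\exp\Bigl(-\int_0^t\gamma\,\d W
	+\int_0^t\bigl(\tfrac12\gamma^2-\beta\bigr)\,\d s\Bigr)
\end{equation}
is well defined, continuous, and positive. We have
$$
\d Z=(g_2-g_1+\beta Z)\,\d t+\gamma Z\,\d W,\qquad
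\d\cE=(\gamma^2-\beta)\cE\,\d t-\gamma\cE\,\d W.
$$
Hence
$\d(\cE Z)=\cE\,\d Z+Z\,\d\cE-\gamma^2\cE Z\,\d t=\cE(g_2-g_1)\,\d t$.
\end{proof}

\begin{thm}[Pathwise uniqueness]\label{thm:unique}
Under \eqref{eq:lip}--\eqref{eq:cont}, any two strong solutions
$X_1,X_2$ of \eqref{eq:sde} are indistinguishable.
\end{thm}

\begin{proof}
Apply Lemma~\ref{lem:factor} with $g_i=u(t,X_i)$. Almost every path of
$Y:=\cE(X_2-X_1)$ is absolutely continuous, with
$$
Y(0)=0,\qquad \dot Y(t)=\cE(t)\int_{X_1(t)}^{X_2(t)}q(t,y)\,\d y.
$$
Let $\Delta_t$ be the interval between $X_1(t)$ and $X_2(t)$, and set
$r(t)=\norm{q(t)}_{L^2(\Delta_t)}$ and $M=\max_{[0,T]}\cE<\infty$.
The Cauchy--Schwarz inequality and the bound $q\le K$ give,
respectively,
\begin{equation}\label{eq:two}
	|\dot Y|\le\bigl(M\abs{Y}\bigr)^{1/2}\,r,
	\qquad Y\dot Y\le KY^2
	\qquad\text{a.e.\ on }[0,T].
\end{equation}

Fix $0<\eps<1\wedge T$ and let $m=\max_{[0,\eps]}\abs{Y}$. Integrating
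the first inequality gives $m\le(Mm)^{1/2}\int_0^\eps r\,\d t$, that is,
$$
m\le M\eps^2\rho_\eps^2,
\qquad \rho_\eps:=\frac1\eps\int_0^\eps r(t)\,\d t.
$$
By the second inequality, $Y^2(t)\exp\bigl(-2\int_\eps^tK\,\d s\bigr)$
is non-increasing on $[\eps,T]$. Therefore
\begin{equation}\label{eq:key}
	\max_{[0,T]}\abs{Y}
	\le m\exp\Bigl(\int_\eps^TK\,\d s\Bigr)
	\le M\rho_\eps^2\,G_\eps\quad\text{a.s.}
\end{equation}

Next, by the triangle inequality,
$$
\rho_\eps\le\frac1\eps\int_0^\eps\norm{q(t)-q(0)}_{L^2(\R)}\,\d t
+\sup_{t\le\eps}\norm{q(0)}_{L^2(\Delta_t)}.
$$
As $\eps\downarrow0$, the first term tends to zero in $L^1(\Omega)$ by
\eqref{eq:cont}. The second tends to zero a.s., because
$q(0)\in L^2(\R)$ and $\Delta_t$ shrinks to the point $x$. Thus
$M\rho_\eps^2\to0$ in probability, while $G_\eps$ is bounded in
probability by \eqref{eq:onesided}. The right-hand side of
\eqref{eq:key} therefore tends to zero in probability. The left-hand
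side does not depend on $\eps$, so $Y\equiv0$ a.s. Since $\cE>0$, this
means $X_1\equiv X_2$ a.s.
\end{proof}

\begin{rem}
As observed in \cite[Rem.~2.1]{HKP}, condition \eqref{eq:cont} cannot be
omitted. Take $b=\sigma=0$, $x=0$, and $u(t,y)=\frac2t\min\{y^+,t^2\}$
for $t>0$. Then $q\le2/t$, $G_\eps=T^2$, and $\norm{q(t)}_{L^2(\R)}=2$,
yet $X(t)=at^2$ is a solution for every $a\in[0,1]$. For the pair $a=0$
and $a=1$ we have $\rho_\eps=2$, so it is exactly the step
$\rho_\eps\to0$ that fails.
\end{rem}

\section{Existence of solution}\label{sec:exist}

The only existence result we need is the classical one for Lipschitz
coefficients.

\begin{thm}[Lipschitz coefficients]\label{thm:lip}
If $b$ and $\sigma$ satisfy \eqref{eq:lip}, then
$\d X=b(t,X)\,\d t+\sigma(t,X)\,\d W$, $X(0)=x$, has a strong solution.
\end{thm}

\begin{rem}
This is a special case of \cite[Thm.~1.2]{Kry} and of
\cite[Thm.~3.1.1]{LR}, but it needs only Picard iteration, which we
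recall. Let
$A(t)=\int_0^t\bigl(1+\Lambda^2+\abs{b(s,0)}+\sigma^2(s,0)\bigr)\,\d s$
and $\tau_N=T\wedge\inf\{t:A(t)\ge N\}$. By the Cauchy--Schwarz and Doob
inequalities, the Picard map acts on the space of progressively
measurable processes with finite norm
$\norm{V}^2=\Ex\int_0^{\tau_N}e^{-4A}V^2\,\d A$. If two processes differ
by $V$ and their images differ by $D$, then It\^o's formula for
$e^{-4A}D^2$ gives $4\norm{D}^2\le2\norm{D}\norm{V}+\norm{V}^2$, so
$3\norm{D}^2\le2\norm{V}^2$. The unique fixed points are consistent in
$N$, and a.s.\ $\tau_N=T$ for large $N$.
\end{rem}

We approximate the irregular drift from below. Set
$$
h(t)=\tfrac14\norm{q(t)}_{L^2(\R)}^2,\qquad
u_n(t,y)=\inf_{z\in\mathbb Q}\bigl\{u(t,z)+n\abs{y-z}\bigr\},
\quad n\ge1.
$$

\begin{lem}\label{lem:approx}
Each $u_n$ is progressively measurable and $n$-Lipschitz in $y$, and
\begin{equation}\label{eq:approx}
	u-\frac hn\le u_n\le u_{n+1}\le u.
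\end{equation}
\end{lem}

\begin{proof}
By the Cauchy--Schwarz and Young inequalities,
\begin{equation}\label{eq:holder}
	\abs{u(t,y)-u(t,z)}\le\norm{q(t)}_{L^2(\R)}\abs{y-z}^{1/2}
	\le n\abs{y-z}+\frac{h(t)}{n}.
\end{equation}
This gives the first inequality in \eqref{eq:approx}. The second is
clear, and the third follows by letting $z\to y$. Finally, $u_n$ is a
finite-valued infimum of countably many progressively measurable
$n$-Lipschitz functions.
\end{proof}

\begin{thm}[Existence of solution]\label{thm:exist}
Under \eqref{eq:lip} and \eqref{eq:u}, the SDE \eqref{eq:sde} has a
strong solution.
\end{thm}

\begin{proof}
Let $\bar u=u_1+h$, so that $u_1\le u_2\le\dots\le u\le\bar u$. By
Lemma~\ref{lem:approx} and \eqref{eq:u}, condition \eqref{eq:lip}
remains true when $b$ is replaced by $u_n+b$ or $\bar u+b$, and
$\Lambda$ by $\Lambda+n$. Theorem~\ref{thm:lip} therefore provides
solutions $X_n$ and $\bar X$ of \eqref{eq:sde} with $u_n$ and $\bar u$
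in place of $u$.

Apply Lemma~\ref{lem:factor} to the pair $X_n,X_{n+1}$, with $u_n+b$ in
place of $b$ and with $g_1=0$, $g_2=(u_{n+1}-u_n)(t,X_{n+1})\ge0$. This
gives $X_n\le X_{n+1}$. In the same way, $g_2=(\bar u-u_n)(t,\bar X)\ge0$
gives $X_n\le\bar X$. Thus, outside a null set that we discard,
$$
X_1\le X_2\le\dots\le\bar X\quad\text{on }[0,T].
$$
The limit $X:=\lim_nX_n$ is progressively measurable and has bounded
paths. The differences $\delta_n:=X-X_n$ tend to zero pointwise and
satisfy $0\le\delta_n\le\max_{[0,T]}(\bar X-X_1)<\infty$.

By \eqref{eq:lip}, \eqref{eq:approx}, and \eqref{eq:holder},
\begin{align*}
	\abs{(u_n+b)(t,X_n)-(u+b)(t,X)}
	&\le\frac hn+\norm{q(t)}_{L^2(\R)}\delta_n^{1/2}+\Lambda\delta_n,\\
	\abs{\sigma(t,X_n)-\sigma(t,X)}^2&\le\Lambda^2\delta_n^2.
\end{align*}
The integrals of both right-hand sides over $[0,T]$ tend to zero a.s.,
by dominated convergence. Recall that $\int_0^T\varphi_n^2\,\d t\to0$ in
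probability implies
$\sup_{t\le T}\bigl|\int_0^t\varphi_n\,\d W\bigr|\to0$ in probability
\cite[Prop.~3.2.26]{KS}. The equation for $X_n$ now shows that $X_n$
converges uniformly on $[0,T]$, in probability, to the continuous
adapted process
$$
x+\int_0^t(u+b)(s,X)\,\d s+\int_0^t\sigma(s,X)\,\d W .
$$
Along a subsequence the convergence is a.s.\ uniform, so this process is
indistinguishable from $X$. Hence $X$ is a strong solution.
\end{proof}

Theorems~\ref{thm:unique} and~\ref{thm:exist} together prove
Theorem~\ref{thm:main}.

\begin{rem}
The construction in \cite{HKP} also yields
$\Ex\max_{[0,T]}\abs{X}^p<\infty$ for all finite $p$. This is not part
of the theorem, but the integrating factor recovers it under (a) and (b)
of Remark~\ref{rem:compare}. Define $\cE$ by \eqref{eq:E}, where now
$\beta,\gamma$ are the difference quotients of $b,\sigma$ between $0$
and $X$. The product rule gives
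$$
\cE(t)X(t)=x+\int_0^t\cE\bigl(u(s,X)+b(s,0)-\gamma\sigma(s,0)\bigr)\,\d s
+\int_0^t\cE\,\sigma(s,0)\,\d W.
$$
Since $\int_0^T\Lambda^2\,\d t$ has all exponential moments, Novikov's
criterion and Doob's inequality show that $\max_{[0,T]}\cE^{\pm1}$ have
all moments. The bound then follows from the H\"older and
Burkholder--Davis--Gundy inequalities.
\end{rem}

\end{document}
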